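\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{mathtools,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\D}{\,\mathrm{d}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\sD}{\mathscr{D}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title[Self-improving sparse bounds for square functions]
{Self-improving sparse domination and optimal weighted estimates for non-integral square functions}
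\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bailey, Brocchi and Reguera dominated the square functions $S$ attached to a semigroup with $(p_0,q_0)$ off-diagonal estimates by a quadratic sparse form with exponents $(p_0,q_0)$. We show that, when $1<p_0<2<q_0<\infty$, a part of their hypotheses already gives this domination with exponents $p_1<p_0$ and $q_1>q_0$, on any doubling space. The reason is that the range of generalised Gaussian estimates for the semigroup is always open. It follows that
\[
\|S\|_{L^p(w)}\lesssim\big([w]_{A_{p/p_0}}[w]_{RH_{(q_0/p)'}}\big)^{1/p},\qquad p_0\le p\le q_0 .
\]
The power $1/p$ is smaller than the known one for every $p$, and it is optimal. We also find the optimal power when $p_0=1$ or $q_0=\infty$, and the optimal weak-type power whenever $q_0<\infty$.
\end{abstract}

\maketitle

\section{Introduction}

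Sparse domination has become the standard route to weighted estimates with explicit dependence on the weight. For classical square functions it goes back to Lerner \cite{Ler11}, who obtained the optimal power $\max(\frac12,\frac1{p-1})$ of the $A_p$ characteristic. The square functions of an elliptic operator $L=-\mathrm{div}(A\nabla)$ with complex coefficients lie outside this theory: they are bounded on $L^p$ only in a restricted range, and the relevant weights must also satisfy a reverse H\"older inequality \cite{Aus,AM}. Bernicot, Frey and Petermichl \cite{BFP} found sparse forms adapted to such a range $(p_0,q_0)$. Bailey, Brocchi and Reguera \cite{BBR} then proved the quadratic bound
\begin{equation}\label{e:BBR}
\int_M (Sf)^2g\D\mu\lesssim\sum_{P\in\cS}\av{f}{p_0,5P}^2\av{g}{q_0^*,5P}|P|,\qquad q^*:=(q/2)',
\end{equation}
where $\av{f}{p,E}:=|E|^{-1/p}\|f\|_{L^p(E)}$. They deduced that, for $p_0<p<q_0$,
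\begin{equation}\label{e:BBRw}
\|S\|_{L^p(w)}\lesssim\big([w]_{A_{p/p_0}}[w]_{RH_{(q_0/p)'}}\big)^{\gamma(p)},\qquad
\gamma(p)=\max\Big(\frac1{p-p_0},\Big(\frac{q_0}p\Big)'\frac1{2q_0^*}\Big).
\end{equation}
They showed that $\gamma(p)$ is optimal for the sparse form when $p>2$. Whether it is optimal for the square functions themselves was left open outside the case $(p_0,q_0)=(1,\infty)$. Weak-type estimates were later derived from \eqref{e:BBR} by Nieraeth and Stockdale \cite{NS} and by Mena, Reguera and Roncal \cite{MRR}.

The purpose of this article is to improve both exponents in \eqref{e:BBR}, under fewer hypotheses, and to determine the optimal power in \eqref{e:BBRw} for all $p_0$, $q_0$ and $p$.

We work on a locally compact separable metric space $(M,d)$ with a Borel measure $\mu$, and write $|E|=\mu(E)$. Balls are open, have finite positive measure, and satisfy, for some $\nu>0$,
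\begin{equation}\label{e:doubling}
|B(x,r)|\lesssim(r/s)^\nu|B(x,s)|,\qquad r\ge s>0 .
\end{equation}
We denote by $\cM$ the uncentred maximal operator and put $\cM_pf=(\cM|f|^p)^{1/p}$. A family $(T_t)_{t>0}$ of bounded sublinear operators on $L^2$ belongs to $\cO_m(p,q)$ if
\begin{equation}\label{e:OD}
\av{T_t(f\1_{B_1})}{q,B_2}\lesssim\Big(1+\frac{d(B_1,B_2)}{\sqrt t}\Big)^{-m}\av{f}{p,B_1}
\end{equation}
for all $t>0$, all $f\in L^2$ and all balls $B_1,B_2$ of radius $\sqrt t$. It belongs to $\cG(p,q)$ if this holds with the decay factor $e^{-c\,d(B_1,B_2)^2/t}$ for some $c>0$.

\begin{assumption}\label{a:L}
The operator $L$ is injective, densely defined and maximal $\omega$-accretive on $L^2$ for some $\omega<\pi/2$. Moreover $e^{-tL}\in\cG(p_0,q_0)$, where $1\le p_0<2<q_0\le\infty$.
\end{assumption}

We write $\Psi_t^{(N)}=(tL)^Ne^{-tL}$. Our square functions have the form
\[
Sf=\Big(\int_0^\infty|\cQ_tf|^2\frac{\D t}t\Big)^{1/2},
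\]
where the $\cQ_t$ are bounded linear operators on $L^2$, possibly vector valued.

\begin{assumption}[Cancellation]\label{a:S}
There are $A_0>0$, $N_0\in\mathbb N$ and $m>\nu$ such that, for each integer $N\ge N_0$,
\[
\cQ_s\Psi_t^{(N)}=\frac{s^{A_0}t^N}{(s+t)^{A_0+N}}\,\Theta^{(N)}_{s+t}\qquad\text{with}\quad\Theta_r^{(N)}\in\cO_m(2,q_0).
\]
\end{assumption}

The next hypothesis is optional. It serves only to go beyond $q_0$.

\begin{assumption}[Cotlar type inequality]\label{a:C}
We have $q_0<\infty$ and, for all $f\in L^2$ and all balls $B$ of radius $r$,
\[
\av{Se^{-r^2L}f}{q_0,B}\lesssim\inf_B\cM_2(Sf)+\inf_B\cM_2f .
\]
\end{assumption}

\begin{rmk}
Assumption \ref{a:L} is that of \cite{BFP,BBR}. Assumption \ref{a:S} follows from part (c) of \cite[Assumption 1.2]{BBR}, with $m=\nu+1$, and for $q_0<\infty$ Assumption \ref{a:C} follows from part (d). We do not assume parts (a) and (b), which are the $L^2$-boundedness of $S$ and off-diagonal estimates for $\cQ_t$. Nor do we assume the growth condition $|B(x,r)|\simeq\varphi(r/s)|B(x,s)|$ of \cite{BBR}.
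\end{rmk}

Fix a system $\sD$ of dyadic cubes, as recalled in Section \ref{s:prelim}.

\begin{deff}
A family $\cS\subset\sD$ is \emph{sparse} if one can choose pairwise disjoint sets $F_P\subset P$, $P\in\cS$, with $|F_P|>\frac12|P|$.
\end{deff}

\begin{thm}\label{t:main}
Let $L$ and $S$ satisfy Assumptions \ref{a:L} and \ref{a:S}. There are $p_1\in[1,p_0]$ and $q_1\in[q_0,\infty]$, with
\[
p_1<p_0\ \text{ if }p_0>1,\qquad q_1>q_0\ \text{ if Assumption \ref{a:C} holds},
\]
which have the following property. For $1\le\theta\le2$ and all $f\in L^2$ and $g\in L^\infty$ with bounded supports, there is a sparse family $\cS$ such that
\begin{equation}\label{e:main}
\int_M(Sf)^\theta|g|\D\mu\le C\sum_{P\in\cS}\av{f}{p_1,5P}^\theta\,\av{g}{(q_1/\theta)',P}\,|P| .
\end{equation}
The constant $C$ does not depend on $f$ or $g$.
\end{thm}

With $\theta=2$, this shows that \eqref{e:BBR} follows from cancellation alone. The gain in the exponents comes from a property of the semigroup that may be useful elsewhere.

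\begin{thm}\label{t:open}
Let $L$ satisfy Assumption \ref{a:L}. Then $e^{-tL}\in\cG(p_1,q_1)$ for some $p_1\in[1,p_0]$ and $q_1\in[q_0,\infty]$, where $p_1<p_0$ unless $p_0=1$, and $q_1>q_0$ unless $q_0=\infty$.
\end{thm}

The idea is that, by the semigroup law, the off-diagonal estimates form a reverse H\"older inequality with a time lag for $e^{-tL}f$. A weighted average in time absorbs the lag, after which Gehring's argument \cite{Geh} can be run. The Cotlar type inequality is a reverse H\"older inequality of the same kind for $Se^{-tL}f$. Non-local Gehring lemmas are studied in \cite{ABES}, and openness of the range of $L^p$ estimates is known for square roots of elliptic systems \cite{Bec}. Here no equation and no Sobolev inequality is available.

We turn to weights. For finite $p\in[p_0,q_0]$ put
\[
[w]_p:=\sup_B\ \av{w}{(q_0/p)',B}\,\av{w^{-1}}{p_0/(p-p_0),B},
\]
with $L^\infty$ norms at the endpoints. Recall that $[w]_{A_r}=\sup_B\av{w}{1,B}\av{w^{-1}}{1/(r-1),B}$ and $[w]_{RH_r}=\sup_B\av{w}{r,B}/\av{w}{1,B}$. Thus $[w]_p$ is finite exactly when $w\in A_{p/p_0}\cap RH_{(q_0/p)'}$, and
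\[
1\le[w]_p\le[w]_{A_{p/p_0}}[w]_{RH_{(q_0/p)'}} .
\]

\begin{thm}\label{t:weights}
Let $L$ and $S$ satisfy Assumptions \ref{a:L} and \ref{a:S}. Let $p\in[p_0,q_0)$, or $p\in[p_0,q_0]$ if Assumption \ref{a:C} holds. If $p>1$, then
\begin{equation}\label{e:strong}
\|S\|_{L^p(w)}\lesssim[w]_p^{\max(\beta_1,\beta_2)},
\end{equation}
where
\[
\beta_1=\begin{cases}\frac1p&\text{if }p_0>1,\\[2pt] \frac1{p-1}&\text{if }p_0=1,\end{cases}
\qquad
\beta_2=\begin{cases}\frac1p&\text{under Assumption \ref{a:C}},\\[2pt] \big(\frac{q_0}p\big)'\frac1{2q_0^*}&\text{otherwise}.\end{cases}
\]
Under Assumption \ref{a:C} we also have, for every $p\in[p_0,q_0]$ and including the case $p_0=1$,
\begin{equation}\label{e:weak}
\|S\|_{L^p(w)\to L^{p,\infty}(w)}\lesssim[w]_p^{1/p}.
\end{equation}
\end{thm}

For the operators of \cite{BBR} with $1<p_0<q_0<\infty$, the power $\gamma(p)$, which blows up at both ends of the range, is therefore replaced by $1/p$. For instance, if $(p_0,q_0)=(\frac32,3)$ and $p=2$, it drops from $2$ to $\frac12$. This is consistent with the sharpness result of \cite{BBR}, which concerns the form in \eqref{e:BBR}. For the same reason we can improve on the weak-type bounds obtained from that form. The bound of \cite{MRR} at $p=2$ exceeds \eqref{e:weak} by a factor of at least $[w^{q_0^*}]_{A_\infty}$, and the bound of \cite{NS} at $p=p_0$ concerns a modified weak space when $q_0<\infty$. Estimate \eqref{e:weak} should also be compared with the classical case, where a logarithm appears at $p=2$ \cite{DLR} and is necessary for the dyadic square function \cite{Ose}.

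\begin{thm}\label{t:sharp}
For all admissible $p_0,q_0,p$, and in each of the cases of Theorem \ref{t:weights}, the powers in \eqref{e:strong} and \eqref{e:weak} are the smallest ones valid for the whole class of operators considered. This remains true if $[w]_p$ is replaced by $[w]_{A_{p/p_0}}[w]_{RH_{(q_0/p)'}}$. Moreover, the conclusion $q_1>q_0$ of Theorem \ref{t:main} can fail for $q_0<\infty$ without Assumption \ref{a:C}.
\end{thm}

\subsection*{Structure of the paper}
Section \ref{s:prelim} collects preliminary estimates, and Section \ref{s:appl} gives examples. Section \ref{s:gehring} proves Theorem \ref{t:open} and its counterpart for $S$. In Section \ref{s:aux} we bound a discrete square function, which takes the place of the grand maximal operator of \cite{BBR}. Theorems \ref{t:main}, \ref{t:weights} and \ref{t:sharp} are proved in Sections \ref{s:sparse}, \ref{s:weights} and \ref{s:sharp}.

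\section{Preliminaries}\label{s:prelim}

\subsection{Dyadic Cubes and Maximal Functions}
By \cite{HK} there are nested partitions $\sD_k$, $k\in\mathbb Z$, of $M$ and numbers $\ell_k=C_0\delta^k$, with $0<\delta\le\frac12$, such that every $Q\in\sD_k$ satisfies
\[
B(z_Q,c_0\ell_k)\subset Q\subset B(z_Q,\ell_k)
\]
for some point $z_Q$. We write $\ell(Q)=\ell_k$ and $\lambda Q=B(z_Q,\lambda\ell(Q))$. Cubes in $\sD=\bigsqcup_k\sD_k$ carry their generation as a label. Between cubes, $R\subseteq Q$ means that $R$ is $Q$ or a descendant of $Q$. In that case $5R\subset5Q$.

Given $m>\nu$ and $Q,R\in\sD_k$, put $\Delta(Q,R)=\ell_k+d(z_Q,z_R)$ and $\rho(Q,R)=(\ell_k/\Delta(Q,R))^m$.

\begin{lem}
Let $Q\in\sD_k$, $D\ge\ell_k$, $p\ge1$ and $d(y,z_Q)\lesssim D$. Summing over the cubes $R\in\sD_k$ with $\Delta(Q,R)\ge D$, we have
\begin{align}
\sum_R\rho(Q,R)|R|&\lesssim(\ell_k/D)^{m-\nu}|Q|,\label{e:sum1}\\
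\sum_R\rho(Q,R)\av{f}{p,R}&\lesssim(\ell_k/D)^{m-\nu}\cM_pf(y).\label{e:sum2}
\end{align}
In particular $\sum_{R\in\sD_k}\rho(Q,R)\lesssim1$.
\end{lem}

\begin{proof}
The cubes with $2^jD\le\Delta(Q,R)<2^{j+1}D$ lie in a ball $B_j\ni y$ with centre $z_Q$ and radius $\simeq2^jD$. They satisfy $|B_j|\lesssim(2^jD/\ell_k)^\nu\min(|Q|,|R|)$. For these cubes $\sum|R|\le|B_j|$ and, by H\"older's inequality, $\sum|R|\av{f}{p,R}\le|B_j|\av{f}{p,B_j}$. Now sum over $j\ge0$.
\end{proof}

Besides the maximal theorem, we use three classical facts, valid in doubling spaces with constants depending only on \eqref{e:doubling} and $s\in(1,\infty)$. They are the inequalities of Kolmogorov, of Fefferman and Stein, and of Coifman and Rochberg \cite{CR}:
\begin{equation}\label{e:classical}
\av{\cM_s(h\1_P)}{1,P}\lesssim\av{h}{s,P},\quad
\int(\cM h)^sv\lesssim\int|h|^s\cM v,\quad
\cM\big((\cM h)^{1/2}\big)\lesssim(\cM h)^{1/2}.
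\end{equation}

\subsection{Off-Diagonal Estimates}
Let $1\le p\le2\le q\le\infty$ and $m>\nu$. If $t\simeq\ell_k^2$, a cube of $\sD_k$ is covered by boundedly many balls of radius $\sqrt t$ and comparable measure, and conversely. Hence $T_t\in\cO_m(p,q)$ is equivalent to
\begin{equation}\label{e:matrix}
\av{T_tf}{q,Q}\lesssim\sum_{R\in\sD_k}\rho(Q,R)\av{f}{p,R},\qquad Q\in\sD_k,\quad t\simeq\ell_k^2 .
\end{equation}
In particular, the radii in \eqref{e:OD} need only be comparable to $\sqrt t$.

\begin{lem}\label{l:OD}
Let $T_t\in\cO_m(p,q)$.
\begin{enumerate}
\item[(i)] If $B$ has radius $\simeq\sqrt t$, then $\av{T_tf}{q,B}\lesssim\inf_B\cM_pf$.
\item[(ii)] If $t\simeq\ell_k^2$, then $\|T_tf\|_2^2\le\sum_{Q\in\sD_k}\av{T_tf}{q,Q}^2|Q|\lesssim\|f\|_2^2$.
\item[(iii)] If $r\ge t$, then \eqref{e:OD} holds for $T_r$ on balls of radius $\sqrt t$, with an extra factor $(r/t)^m$.
\item[(iv)] If $U_t\in\cO_m(\tilde p,2)$ is linear, $1\le\tilde p\le2$, then $T_tU_t\in\cO_m(\tilde p,q)$. The same holds for the classes $\cG$.
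\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from \eqref{e:matrix} and \eqref{e:sum2}. Part (ii) follows from \eqref{e:matrix}, the Cauchy--Schwarz inequality and \eqref{e:sum1}. For (iii), enlarge both balls to radius $\sqrt r$. This costs at most $(r/t)^{\nu/2}$ in the averages and $(r/t)^{m/2}$ in the decay. For (iv), one of $\Delta(Q,R)$, $\Delta(R,R')$ is at least $\frac12\Delta(Q,R')$, so $\sum_R\rho(Q,R)\rho(R,R')\lesssim\rho(Q,R')$. The Gaussian case is the same, with a smaller $c$.
\end{proof}

Gaussian decay absorbs powers of $|B_1|/|B_2|$. So a linear family lies in $\cG(p,q)$ if and only if its adjoint lies in $\cG(q',p')$, and $L^*$ satisfies Assumption \ref{a:L} with exponents $(q_0',p_0')$. We also have the standard implication
\begin{equation}\label{e:deriv}
e^{-tL}\in\cG(p,q)\quad\Longrightarrow\quad\Psi_t^{(N)}\in\cG(p,q)\ \text{ for all }N\in\mathbb N .
\end{equation}
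Indeed, for $s\in[t,2t]$ the operator $\Phi(s)=\1_{B_2}e^{-sL}\1_{B_1}$ has norm $\lesssim\xi:=e^{-c\,d(B_1,B_2)^2/t}$ on $L^2$, and $\|\Phi''(s)\|\lesssim t^{-2}$ by analyticity. Taylor's formula with step $t\sqrt\xi$ gives $t\|\Phi'(t)\|\lesssim\sqrt\xi$. Thus $\Psi_t^{(1)}\in\cG(2,2)$, and \eqref{e:deriv} follows by composition.

\subsection{Consequences of the Cancellation}
By the holomorphic functional calculus \cite{McI}, for $N\ge1$ and $f\in L^2$,
\begin{equation}\label{e:calc}
\int_0^\infty\|\Psi_t^{(N)}f\|_2^2\frac{\D t}t\lesssim\|f\|_2^2,\qquad f=\frac1{\Gamma(N)}\int_0^\infty\Psi_t^{(N)}f\frac{\D t}t .
\end{equation}
Part (ii) below is a version of the classical comparison of $g$-functions of different orders \cite[Ch.~IV]{Ste}.

\begin{lem}\label{l:canc}
Under Assumptions \ref{a:L} and \ref{a:S}, let $N>\max(N_0,m)$ be an integer. Then
\begin{enumerate}
\item[(i)] $S\Psi_t^{(N)}\in\cO_m(2,q_0)$;
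\item[(ii)] $(Sf)^2\lesssim\int_0^\infty(S\Psi_t^{(N)}f)^2\frac{\D t}t$ almost everywhere, for $f\in L^2$;
\item[(iii)] $S$ is bounded on $L^2$.
\end{enumerate}
\end{lem}

\begin{proof}
The operators $\Theta_r=\Theta_r^{(N)}$ are uniformly bounded on $L^2$ by Lemma \ref{l:OD}(ii), and
\begin{equation}\label{e:SPsi}
(S\Psi_t^{(N)}f)^2=\int_0^\infty\Big(\frac s{s+t}\Big)^{2A_0}\Big(\frac t{s+t}\Big)^{2N}|\Theta_{s+t}f|^2\frac{\D s}s .
\end{equation}
Since $N>m$, Minkowski's inequality and Lemma \ref{l:OD}(iii) give (i).

Apply $\cQ_s$ to the reproducing formula in \eqref{e:calc} and substitute $r=s+t$. This gives $|\cQ_sf|\lesssim\int_s^\infty(s/r)^{A_0}|\Theta_rf|\frac{\D r}r$. By Hardy's inequality, $(Sf)^2\lesssim\int_0^\infty|\Theta_rf|^2\frac{\D r}r$. The substitution $s=r\xi$, $t=r(1-\xi)$ shows that the integral of \eqref{e:SPsi} against $\D t/t$ is a positive constant times this last quantity. This proves (ii).

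Finally, $S\Psi_{2t}^{(N+1)}=2^{N+1}S\Psi_t^{(N)}\Psi_t^{(1)}$. So (iii) follows from (ii) with $N+1$, from (i) and Lemma \ref{l:OD}(ii), and from \eqref{e:calc}.
\end{proof}

\section{Applications}\label{s:appl}

The proof of Theorem \ref{t:weights} uses Assumption \ref{a:C} only through the fact that \eqref{e:main} holds with some $q_1>q_0$. For the square function $g_L$, given by $\cQ_t=(tL)^{1/2}e^{-tL}$, this fact is automatic.

\begin{prop}
Let $L$ satisfy Assumption \ref{a:L}. Then $g_L$ satisfies Assumption \ref{a:S}. If $q_0<\infty$, it satisfies all the conclusions that Theorems \ref{t:main} and \ref{t:weights} draw from Assumption \ref{a:C}.
\end{prop}

\begin{proof}
The identity in Assumption \ref{a:S} holds with $A_0=\frac12$ and
\[
\Theta_r^{(N)}=(rL)^{N+\frac12}e^{-rL}=\frac1{\sqrt\pi}\int_0^\infty\frac{r^{N+\frac12}}{(r+s)^{N+1}}\Psi_{r+s}^{(N+1)}\frac{\D s}{\sqrt s}.
\]
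Take $q_1$ from Theorem \ref{t:open}. By \eqref{e:deriv} and Lemma \ref{l:OD}(iii), $\Theta_r^{(N)}\in\cO_{\nu+1}(2,q_1)$ for $N\ge\nu+1$. So Theorem \ref{t:main} applies with $q_1$ in place of $q_0$.
\end{proof}

Next let $G_L$ be given by $\cQ_t=\sqrt t\,\nabla e^{-tL}$, on $\R^n$ or on a doubling Riemannian manifold, with $L$ as in Assumption \ref{a:L}. If $\cQ_t\in\cG(2,q_0)$, then Assumption \ref{a:S} holds, because $\Theta^{(N)}_r$ is a constant multiple of $\cQ_{r/2}\Psi_{r/2}^{(N)}$. In particular, the uniform volume growth required of the manifolds in \cite[\S3.2]{BBR} is not needed for this step. For $L=-\mathrm{div}(A\nabla)$ on $\R^n$, the Cotlar type inequality is checked in \cite[\S3.1]{BBR}.

\section{Self-Improvement of Off-Diagonal Estimates}\label{s:gehring}

\subsection{A Gehring Lemma with Time Lag}

\begin{lem}\label{l:gehring}
Let $2<q<\infty$ and $K\ge1$, and let $(t,x)\mapsto u_t(x)$ be a non-negative function in $L^q((0,1)\times M)$. Suppose that
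\begin{enumerate}
\item[(a)] $\av{u_{t+r^2}}{q,B}\le K\inf_B\cM_2u_t$ whenever $B$ has radius $r$ and $0<t<t+r^2<1$;
\item[(b)] $\av{u_t}{q,B}\le K$ whenever $B$ has radius $1$ and $0<t<1$.
\end{enumerate}
Then $F:=\int_0^1u_t^q\,t^\nu\D t$ satisfies $\int_MF^{1+\epsilon}\le C\int_MF$, where $\epsilon,C>0$ depend only on $q$, $K$ and \eqref{e:doubling}.
\end{lem}

\begin{proof}
Put $H=\cM F$ and $G=\int_0^1(\cM_2u_t)^q\,t^\nu\D t$. If $B$ has radius $r\ge\frac12$, covering it by unit balls and using (b) gives $\av{F}{1,B}\lesssim1$. If $r<\frac12$, we use (b) and doubling for $t\le2r^2$. For $t>2r^2$ we use (a) and $t\le2(t-r^2)$. For $x\in B$ this yields
\[
\av{F}{1,B}\lesssim r^{-\nu}\int_0^{2r^2}t^\nu\D t+\int_{2r^2}^1\big(\cM_2u_{t-r^2}(x)\big)^q(t-r^2)^\nu\D t\lesssim1+G(x).
\]
So there is $C_1$ such that $H\le C_1(1+G)$, and $\av{F}{1,B}\le C_1$ for balls of radius at least $\frac12$. With $\lambda_0=2C_1$, it follows that
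\begin{equation}\label{e:HG}
H\le2C_1G\quad\text{on }\{H>\lambda_0\}.
\end{equation}

Let $\lambda\ge\lambda_0$ and consider the open set $\Omega=\{H>\lambda\}$. For $x\in\Omega$, let $B_x\subset\Omega$ be the ball with centre $x$ and radius $\min(1,d(x,M\setminus\Omega))$. Either $5B_x$ has radius $5$ or it meets $M\setminus\Omega$. In both cases $\av{F}{1,5B_x}\le\lambda$. By Vitali's covering lemma,
\begin{equation}\label{e:reverse}
\int_{\{H>\lambda\}}F\lesssim\lambda\,|\{H>\lambda\}|,\qquad\lambda\ge\lambda_0 .
\end{equation}

For $\Lambda>\lambda_0$ and $0<\epsilon\le\frac12$, let $v=\min(\max(H,\lambda_0),\Lambda)^\epsilon$. By \eqref{e:classical}, $\cM(H^{1/2})\lesssim H^{1/2}$. This property survives taking a maximum or a minimum with a constant, and taking a power in $(0,1]$. Hence $\cM v\lesssim v$, uniformly in $\epsilon$ and $\Lambda$. The Fefferman--Stein inequality with exponent $q/2$, applied to each $u_t^2$, gives $\int Gv\lesssim\int Fv$. Using \eqref{e:reverse} and then \eqref{e:HG}, we obtain
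\begin{align*}
\int Fv&=\lambda_0^\epsilon\int F+\epsilon\int_{\lambda_0}^\Lambda\lambda^{\epsilon-1}\int_{\{H>\lambda\}}F\D\mu\D\lambda\\
&\le\lambda_0^\epsilon\int F+C_2\epsilon\int_{\{H>\lambda_0\}}Hv\ \le\ \lambda_0^\epsilon\int F+C_3\epsilon\int Fv,
\end{align*}
with $C_3$ independent of $\epsilon$ and $\Lambda$. Since $v$ is bounded, the last term is finite, and it can be absorbed once $C_3\epsilon\le\frac12$. Let $\Lambda\to\infty$ and use that $F\le H$ almost everywhere.
\end{proof}

\subsection{Higher Integrability}

\begin{prop}\label{p:improve}
Let $L$ satisfy Assumption \ref{a:L} with $q_0<\infty$.
\begin{enumerate}
\item[(i)] We have $e^{-tL}\in\cG(2,q)$ for some $q>q_0$.
\item[(ii)] If Assumptions \ref{a:S} and \ref{a:C} hold and $N$ is as in Lemma \ref{l:canc}, then $S\Psi_t^{(N)}\in\cO_{m'}(2,q)$ for some $q>q_0$ and $m'>\nu$.
\end{enumerate}
\end{prop}

\begin{proof}
In case (i) put $Vh=|h|$, $N=0$ and $m=\nu+1$. In case (ii) put $Vh=Sh+|h|$. By \eqref{e:deriv}, Lemma \ref{l:OD}(i), Lemma \ref{l:canc}(i) and Assumption \ref{a:C}, in both cases
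\begin{equation}\label{e:V}
V\Psi_t^{(N)},\,V\Psi_t^{(N+1)}\in\cO_m(2,q_0),\qquad\av{Ve^{-r^2L}h}{q_0,B}\lesssim\inf_B\cM_2(Vh)
\end{equation}
for balls $B$ of radius $r$. Replacing $(d,L)$ by $(d/\sqrt\tau,\tau L)$ changes neither the constants in \eqref{e:V} nor those in \eqref{e:doubling} and Assumption \ref{a:L}. It therefore suffices to prove the desired estimates at time $t=2$, with constants depending only on these.

Let $B_1,B_2$ have radius $\sqrt2$, and let $f$ be supported in $B_1$ with $\av{f}{2,B_1}=1$. Define
\[
u_t=V\big(L^Ne^{-(1+t)L}f\big)+V\big(L^{N+1}e^{-(1+t)L}f\big),\qquad0<t<1 .
\]
The second part of \eqref{e:V} gives condition (a) of Lemma \ref{l:gehring}, with exponent $q_0$. The first part gives $\av{u_t}{q_0,B}\lesssim(1+d(B,B_1))^{-m}$ for unit balls $B$. This implies (b). Summing over a covering by unit balls of bounded overlap, it also implies $\int_Mu_t^{q_0}\lesssim|B_1|$. Hence $\int_MF^{1+\epsilon}\lesssim|B_1|$.

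To return to a fixed time, integrate the derivative of $(2t-1)L^Ne^{-(1+t)L}f$:
\[
L^Ne^{-2L}f=\int_{1/2}^1\Big(2L^Ne^{-(1+t)L}f-(2t-1)L^{N+1}e^{-(1+t)L}f\Big)\D t .
\]
By Minkowski's and H\"older's inequalities, $V\Psi_2^{(N)}f\lesssim\int_{1/2}^1u_t\D t\lesssim F^{1/q_0}$. With $\tilde q=(1+\epsilon)q_0$ we conclude that
\[
\av{V\Psi_2^{(N)}f}{\tilde q,B_2}\lesssim(|B_1|/|B_2|)^{1/\tilde q}\lesssim(1+d(B_1,B_2))^\nu .
\]
Let $\frac1q=\frac{1-\vartheta}{q_0}+\frac\vartheta{\tilde q}$ with $0<\vartheta<1$, and combine this bound with the known $L^{q_0}$ bound by H\"older's inequality. In case (i) the decay remains Gaussian. In case (ii) it has order $m'=(1-\vartheta)m-\vartheta\nu$, which exceeds $\nu$ for small $\vartheta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:open}]
If $q_0<\infty$, Proposition \ref{p:improve}(i) gives $e^{-tL}\in\cG(2,q_1)$ with $q_1>q_0$. If $p_0>1$, the same result for $L^*$ gives $e^{-tL}\in\cG(p_1,2)$ with $p_1<p_0$, by duality. In the remaining cases keep the original exponent. Now write $e^{-tL}=e^{-tL/2}e^{-tL/2}$ and use Lemma \ref{l:OD}(iv).
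\end{proof}

\section{Boundedness of a Discrete Square Function}\label{s:aux}

From now until the end of Section \ref{s:weights}, Assumptions \ref{a:L} and \ref{a:S} hold. Take $p_1$ from Theorem \ref{t:open} and $N$ from Lemma \ref{l:canc}. Under Assumption \ref{a:C}, let $q_1$ be the exponent $q$ of Proposition \ref{p:improve}(ii) and replace $m$ by $m'$. Otherwise let $q_1=q_0$. In either case $m>\nu$ and $S\Psi_t^{(N)}\in\cO_m(2,q_1)$. Hence
\begin{equation}\label{e:factor}
S\Psi_t^{(N+j)}=2^{N+j}S\Psi_{t/2}^{(N)}\Psi_{t/2}^{(j)}\in\cO_m(p_1,q_1),\qquad j\ge1 .
\end{equation}
Put $n=N+1$, $T_t=S\Psi_t^{(n)}$ and $I_k=(\ell_{k+1}^2,\ell_k^2]$. For $Q\in\sD_k$ define
\[
S_Qf=\1_Q\Big(\int_{I_k}(T_tf)^2\frac{\D t}t\Big)^{1/2},\qquad\alpha_Q(f)=\av{S_Qf}{q_1,Q},
\]
and set $\cA f=\big(\sum_{Q\in\sD}\alpha_Q(f)^2\1_Q\big)^{1/2}$. Each $\alpha_Q$ is a seminorm. Lemma \ref{l:canc}(ii) gives
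\begin{equation}\label{e:SSQ}
(Sf)^2\lesssim\sum_{Q\in\sD}(S_Qf)^2,
\end{equation}
while Minkowski's inequality, \eqref{e:factor} and \eqref{e:matrix} give
\begin{equation}\label{e:alpha}
\alpha_Q(f)\le\Big(\int_{I_k}\av{T_tf}{q_1,Q}^2\frac{\D t}t\Big)^{1/2}\lesssim\sum_{R\in\sD_k}\rho(Q,R)\av{f}{p_1,R}.
\end{equation}

\begin{prop}\label{p:A}
The operator $\cA$ is bounded on $L^2$, and $\|\cA f\|_{p_1,\infty}\lesssim\|f\|_{p_1}$ for $f\in L^2\cap L^{p_1}$.
\end{prop}

\begin{proof}
The first inequality in \eqref{e:alpha}, the identity in \eqref{e:factor} and Lemma \ref{l:OD}(ii) give
\[
\|\cA f\|_2^2\lesssim\int_0^\infty\|\Psi_{t/2}^{(1)}f\|_2^2\frac{\D t}t\lesssim\|f\|_2^2 .
\]

For the weak-type bound we follow the method of Duong and McIntosh \cite{DM} and of Blunck and Kunstmann \cite{BK}. Let $\|f\|_{p_1}=1$ and $\lambda>0$. We may assume $|M|>\lambda^{-p_1}$. Let $P_i$ be the maximal cubes with $\av{f}{p_1,P_i}>\lambda$, and put $b_i=f\1_{P_i}$ and $f_0=f-\sum_ib_i$. Then
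\[
\av{b_i}{p_1,P_i}\lesssim\lambda,\qquad\sum_i|P_i|\le\lambda^{-p_1},\qquad\|f_0\|_2^2\le\lambda^{2-p_1}.
\]
Fix an integer $J>\nu/2$, and let $\tau_i=\ell(P_i)^2$ and $D_i=(I-e^{-\tau_iL})^J$. Then $I-D_i$ is a linear combination of the operators $e^{-j\tau_iL}$, $1\le j\le J$. Since $e^{-tL^*}\in\cG(q_0',p_1')$, Lemma \ref{l:OD}(i) gives, for $h\in L^2$,
\[
\Big|\int_M(I-D_i)b_i\cdot\bar h\Big|\lesssim\lambda\int_{P_i}\cM_{q_0'}h .
\]
As $q_0'<2$, the series $\sum_i(I-D_i)b_i$ converges in $L^2$, and its squared norm is $\lesssim\lambda^{2-p_1}$. The $L^2$ bound for $\cA$ handles this function and $f_0$. The set $\bigcup_i5P_i$ has measure $\lesssim\lambda^{-p_1}$. To handle $\sum_iD_ib_i$ outside it, we use Chebyshev's inequality in $L^1$ and $\cA\le\sum_Q\alpha_Q\1_Q$. Dropping the index $i$, it suffices to prove
\begin{equation}\label{e:bad}
\sum_{Q\not\subset5P}\alpha_Q(Db)|Q|\lesssim\lambda|P| .
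\end{equation}

\emph{Large scales.} Let $\ell_k\ge\ell(P)$, and let $R\in\sD_k$ contain $P$. For $t\in I_k$, writing $|\sigma|=\sigma_1+\dots+\sigma_J$,
\[
\Psi_t^{(n)}D=\int_{[0,\tau]^J}\frac{t^n}{(t+|\sigma|)^{n+J}}\Psi_{t+|\sigma|}^{(n+J)}\D\sigma,\qquad t+|\sigma|\simeq\ell_k^2 .
\]
By \eqref{e:factor}, $\alpha_Q(Db)\lesssim(\ell(P)/\ell_k)^{2J}\rho(Q,R)\lambda$ for $Q\in\sD_k$. By \eqref{e:sum1} and doubling, generation $k$ contributes $\lesssim(\ell(P)/\ell_k)^{2J-\nu}\lambda|P|$.

\emph{Small scales.} Let $\ell_k<\ell(P)$, and expand $Db$ in terms of $b$ and $e^{-j\tau L}b$, $1\le j\le J$. If $Q,R\in\sD_k$, $Q\not\subset5P$ and $R\subseteq P$, then $\Delta(Q,R)\ge\ell(P)$. So \eqref{e:alpha} and \eqref{e:sum1} give
\[
\sum_{Q\in\sD_k,\,Q\not\subset5P}\alpha_Q(b)|Q|\lesssim\Big(\frac{\ell_k}{\ell(P)}\Big)^{m-\nu}\sum_{R\in\sD_k,\,R\subseteq P}\av{b}{p_1,R}|R|\lesssim\Big(\frac{\ell_k}{\ell(P)}\Big)^{m-\nu}\lambda|P| .
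\]
For the other terms, note that $T_te^{-j\tau L}=(\frac t{t+j\tau})^nT_{t+j\tau}$ and $t+j\tau\simeq\ell(P)^2$. If $P'$ has the same generation as $P$, then H\"older's and Minkowski's inequalities give
\[
\sum_{Q\in\sD_k,\,Q\subseteq P'}\alpha_Q(e^{-j\tau L}b)|Q|\le|P'|\Big(\int_{I_k}\av{T_te^{-j\tau L}b}{q_1,P'}^2\frac{\D t}t\Big)^{1/2}\lesssim\Big(\frac{\ell_k}{\ell(P)}\Big)^{2n}\lambda\,\rho(P',P)|P'| .
\]
By \eqref{e:sum1}, the sum over $P'$ is $\lesssim(\ell_k/\ell(P))^{2n}\lambda|P|$.

All three bounds are summable in $k$, and \eqref{e:bad} follows.
\end{proof}

\section{Sparse Bounds}\label{s:sparse}

We now prove Theorem \ref{t:main}, by a stopping time argument in the manner of \cite{Lac,Ler16}. See \cite{Lor,LLO} for related arguments with $\ell^r$ sums.

By \eqref{e:SSQ}, it suffices to bound $\int(\sum_Q(S_Qf)^2)^{\theta/2}|g|$. This integral is finite, since $\sum_Q\|S_Qf\|_2^2\le\|\cA f\|_2^2$. By monotone convergence, we lose at most a factor $2$ by keeping only the cubes with $\ell(Q)\le\ell_{k_0}$, provided $\ell_{k_0}$ is large enough. We also take $\ell_{k_0}$ larger than the diameter of $\operatorname{supp}f\cup\operatorname{supp}g$. Let $\cS_0$ consist of the cubes of $\sD_{k_0}$ that meet $\operatorname{supp}g$. Then $\operatorname{supp}f\subset5P$ for $P\in\cS_0$.

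\subsection{Decomposition}
For a cube $P$ put $f_P=f\1_{5P}$. Let $\operatorname{ch}(P)$ be the set of maximal cubes $R\subseteq P$ such that
\[
\sum_{R\subseteq Q\subseteq P}\alpha_Q(f_P)^2+\inf_R(\cM_{p_1}f_P)^2>\eta^2\av{f}{p_1,5P}^2 .
\]
On such a cube, $(\cA f_P)^2+(\cM_{p_1}f_P)^2$ exceeds the right-hand side. By Proposition \ref{p:A} we can fix $\eta$, independently of $f$ and $P$, so that these cubes have total measure at most $\frac14|P|$. In particular $P\notin\operatorname{ch}(P)$. Put $\cS_{j+1}=\bigcup_{P\in\cS_j}\operatorname{ch}(P)$ and $\cS=\bigcup_j\cS_j$. This family is sparse, with $F_P=P\setminus\bigcup\operatorname{ch}(P)$.

Let $\cC(P)$ be the set of cubes $Q\subseteq P$ that do not lie in a member of $\operatorname{ch}(P)$. The sets $\cC(P)$, $P\in\cS$, partition the cubes lying in members of $\cS_0$. Writing $\hat R$ for the dyadic parent of $R$, we have by construction
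\begin{equation}\label{e:stop}
\sum_{Q\in\cC(P)}\alpha_Q(f_P)^2\1_Q\le\eta^2\av{f}{p_1,5P}^2,\qquad\inf_{\hat R}\cM_{p_1}f_P\le\eta\av{f}{p_1,5P}\quad(R\in\operatorname{ch}(P)).
\end{equation}

\subsection{Tails}
Let $P=P_j\subseteq P_{j-1}\subseteq\dots\subseteq P_0$, with $P_i\in\cS_i$. Then
\[
f=f_P+\sum_{i<j}h_i,\qquad h_i=f\1_{5P_i\setminus5P_{i+1}} .
\]
Let $Q\subseteq P$. A cube $R$ of the same generation as $Q$ on which $h_i$ does not vanish has $\Delta(Q,R)\ge\ell(P_{i+1})$. We apply \eqref{e:alpha}, then \eqref{e:sum2} with $y\in\hat P_{i+1}$, and then \eqref{e:stop}, to get
\[
\alpha_Q(h_i)\lesssim\Big(\frac{\ell(Q)}{\ell(P_{i+1})}\Big)^{m-\nu}\av{f}{p_1,5P_i}.
\]
Now $\ell(P)\le\delta^{j-i-1}\ell(P_{i+1})$. Summing geometric series, first over the generations of $Q$ and then over $i$, we obtain with $\kappa=\delta^{(m-\nu)/2}<1$
\begin{equation}\label{e:corona}
\Big(\sum_{Q\in\cC(P)}\alpha_Q(f)^2\1_Q\Big)^{1/2}\lesssim\sum_{i\le j}\kappa^{2(j-i)}\av{f}{p_1,5P_i}\lesssim\lambda_P:=\max_{i\le j}\kappa^{j-i}\av{f}{p_1,5P_i}.
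\end{equation}

\subsection{Summation}
Put $\Phi_P=(\sum_{Q\in\cC(P)}(S_Qf)^2)^{1/2}$. We claim that $\av{\Phi_P}{q_1,P}\lesssim\lambda_P$. If $q_1=\infty$, this is immediate from \eqref{e:corona}. Otherwise $q_1^*>1$. For $h\ge0$ supported in $P$, H\"older's inequality, \eqref{e:corona} and Kolmogorov's inequality give
\[
\int\Phi_P^2h\le\sum_{Q\in\cC(P)}\alpha_Q(f)^2\av{h}{q_1^*,Q}|Q|\lesssim\lambda_P^2\int_P\cM_{q_1^*}h\lesssim\lambda_P^2\av{h}{q_1^*,P}|P| ,
\]
and the claim follows by duality.

Write $\operatorname{ch}^l(P)$ for the descendants of $P$ that lie $l$ steps below it in $\cS$. Since $\theta\le2$,
\begin{align*}
\int\Big(\sum_{P\in\cS}\Phi_P^2\Big)^{\theta/2}|g|&\le\sum_{P\in\cS}\int\Phi_P^\theta|g|\lesssim\sum_{P\in\cS}\lambda_P^\theta\av{g}{(q_1/\theta)',P}|P|\\
&\le\sum_{P\in\cS}\av{f}{p_1,5P}^\theta\sum_{l\ge0}\kappa^{\theta l}\sum_{R\in\operatorname{ch}^l(P)}\av{g}{(q_1/\theta)',R}|R| .
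\end{align*}
The cubes in $\operatorname{ch}^l(P)$ are disjoint, so the innermost sum is at most $\av{g}{(q_1/\theta)',P}|P|$. This proves \eqref{e:main}. \qed

\section{Weighted Boundedness}\label{s:weights}

Here we prove Theorem \ref{t:weights}. For a sparse form with $p_1<p_0$ and $q_1>q_0$, the condition $[w]_p<\infty$ is a power bump condition in the sense of Neugebauer \cite{Neu} and P\'erez \cite{Per}, and we use it as such.

Put $u=w^{1/p}$, $a=\frac1{p_0}-\frac1p$ and $b=\frac1p-\frac1{q_0}$, so that
\[
W:=[w]_p^{1/p}=\sup_B\ \av{u^{-1}}{1/a,B}\av{u}{1/b,B}.
\]
By density we may take $f\in L^2$ with bounded support. For a sequence indexed by a sparse family write $\|X\|_s=(\sum_PX_P^s|P|)^{1/s}$, with a supremum if $s=\infty$. Using the sets $F_P$ and the maximal theorem,
\begin{equation}\label{e:carleson}
\big\|(\av{h}{r,5P})_P\big\|_s\lesssim\|h\|_{L^s}\qquad\text{if $r<s$ or $s=\infty$}.
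\end{equation}

\subsection{The Strong-Type Estimate}
Let $\theta=\min(p,2)$ and $s=(p/\theta)'$. By duality, $\|Sf\|_{L^p(w)}^\theta$ is the supremum of $\int(Sf)^\theta g$ over bounded and boundedly supported $g=u^\theta h\ge0$ with $\|h\|_{L^s}\le1$. Theorem \ref{t:main} gives
\begin{equation}\label{e:XY}
\int(Sf)^\theta g\lesssim W^\theta\sum_{P\in\cS}X_P^\theta Y_P|P|,\qquad
X_P=\frac{\av{f}{p_1,5P}}{\av{u^{-1}}{1/a,25P}},\quad Y_P=\frac{\av{u^\theta h}{(q_1/\theta)',P}}{\av{u}{1/b,P}^\theta}.
\end{equation}
Introduce the ratios
\[
x_P=\frac{\av{u^{-1}}{1/a,25P}}{\av{u^{-1}}{1/a,F_P}},\qquad y_P=\frac{\av{u}{1/b,P}}{\av{u}{1/b,F_P}} .
\]
Sparseness gives $x_P,y_P\gtrsim1$. The product of the two denominators is at least $1$ by H\"older's inequality, so $x_Py_P\lesssim W$. We shall find $e_1,e_2\ge0$ such that
\begin{equation}\label{e:e12}
\|Xx^{-e_1}\|_p\lesssim\|f\|_{L^p(w)},\qquad\|Yy^{-\theta e_2}\|_s\lesssim1 .
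\end{equation}
Since $x_P^{e_1}y_P^{e_2}\lesssim W^{\max(e_1,e_2)}$, H\"older's inequality in \eqref{e:XY} then gives
\[
\|S\|_{L^p(w)}\lesssim[w]_p^{(1+\max(e_1,e_2))/p}.
\]

\emph{The factor $X$, when $p_0>1$.} Let $\frac1r=\frac1{p_1}-a$. Then $r<p$, because $p_1<p_0$. H\"older's inequality gives $X_P\lesssim\av{fu}{r,5P}$, so \eqref{e:carleson} allows $e_1=0$.

\emph{The factor $X$, when $p_0=1$.} Now $1/a=p'$. With $\sigma=u^{-p'}$ we have $x_P^{p'}\simeq\sigma(25P)/\sigma(F_P)$, and therefore
\[
X_P^px_P^{-p'}|P|\simeq\Big(\frac1{\sigma(25P)}\int_{5P}|f|\Big)^p\sigma(F_P).
\]
The operator $\phi\mapsto\sup_B\frac{\1_B}{\sigma(5B)}\int_B|\phi|\sigma$ is of weak type $(1,1)$ with respect to $\sigma$, with constant $1$, by Vitali's lemma. It is thus bounded on $L^p(\sigma)$ uniformly in $\sigma$. Applying it to $f/\sigma$ gives \eqref{e:e12} with $e_1=\frac1{p-1}$. In both cases $(1+e_1)/p=\beta_1$.

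\emph{The factor $Y$, when $q_1>q_0$ or $p\le2$.} H\"older's inequality gives $Y_P\le\av{h}{r,P}$, where now $\frac1r=\frac1s+\theta(\frac1{q_0}-\frac1{q_1})$. Either $r<s$ or $s=\infty$, so \eqref{e:carleson} allows $e_2=0$.

\emph{The factor $Y$, when $q_1=q_0$ and $2<p<q_0$.} Let $v=u^{1/b}$ and $\phi=hv^{-1/s}$, so that $\|\phi\|_{L^s(v)}\le1$. We have $\frac1{q_0^*}=2b+\frac1s$ and $y_P^{1/b}\simeq v(P)/v(F_P)$. Therefore
\[
Y_P^sy_P^{-1/b}|P|\simeq\Big(\frac1{v(P)}\int_P\phi^{q_0^*}v\Big)^{s/q_0^*}v(F_P).
\]
As $s>q_0^*$, the dyadic maximal theorem for the measure $v\D\mu$ gives \eqref{e:e12} with $e_2=\frac1{2sb}$. Here $(1+e_2)/p=(\frac12-\frac1{q_0})/(pb)=\beta_2$. This proves \eqref{e:strong}.

\subsection{The Weak-Type Estimate}
Let Assumption \ref{a:C} hold. By \eqref{e:strong} we may assume $p_0=1$. The argument combines ideas from \cite{CP} and \cite{LS,DLR}. By homogeneity it suffices to consider the level $1$. Since $[w]_{A_p}\le W^p$, Muckenhoupt's weak-type inequality gives $w(\{\cM f>1\})\lesssim W^p\|f\|_{L^p(w)}^p$. It remains to prove the same bound for $w(E)$, where $E$ is any bounded subset of $\{Sf>1,\ \cM f\le1\}$ on which $w$ is bounded.

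Fix $1<\theta<\min(2,q_1/q_0)$. By Theorem \ref{t:main},
\[
w(E)\lesssim\sum_P\av{f}{1,5P}^\theta\,c_P|P|,\qquad c_P=\av{w\1_E}{(q_1/\theta)',P}.
\]
If $c_P>0$, then $P$ meets $E$, so $\av{f}{1,5P}\le1$. For $\xi>0$ let $\Omega_\xi=\bigcup_{c_P>\xi}5P$. By sparseness, the weak type $(1,1)$ of $\cM$ and $\theta>1$,
\[
\sum_{c_P>\xi}\av{f}{1,5P}^\theta|P|\lesssim\int_M\min\big(\cM(f\1_{\Omega_\xi}),1\big)^\theta\lesssim\int_{\Omega_\xi}|f| .
\]
Integrating in $\xi$ and using H\"older's inequality,
\[
w(E)\lesssim\int_M|f|\sup_Pc_P\1_{5P}\lesssim\|f\|_{L^p(w)}\big\|(c_P\av{u^{-1}}{p',5P})_P\big\|_{p'} .
\]
Let $h=u^{p-1}\1_E$ and $\frac1r=\frac1{p'}+\frac1{q_0}-\frac\theta{q_1}$, so that $r<p'$. Then $c_P\le\av{u}{1/b,P}\av{h}{r,P}$. By \eqref{e:carleson}, the last norm is $\lesssim W\|h\|_{L^{p'}}\le Ww(E)^{1/p'}$. Hence $w(E)^{1/p}\lesssim W\|f\|_{L^p(w)}$, which proves \eqref{e:weak}. \qed

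\section{Sharpness of the Exponents}\label{s:sharp}

We prove Theorem \ref{t:sharp} on $\R$, with $L=-\mathrm d^2/\mathrm dx^2$ and heat kernel $k_t$. Write $\{w\}=[w]_{A_{p/p_0}}[w]_{RH_{(q_0/p)'}}$. The square function $G=G_L$ of Section \ref{s:appl} satisfies Assumption \ref{a:S} for every $(p_0,q_0)$. It also satisfies the Cotlar type inequality, since $Ge^{-tL}f\le e^{-tL}Gf$. If $f\ge0$ is supported in $[0,\infty)$ and $x>0$, then
\[
\sqrt t\,(k_t'*f)(-x)=\int_0^\infty\frac{x+y}{2\sqrt t}k_t(x+y)f(y)\D y .
\]
Keeping only $x^2\le t\le2x^2$, we find
\begin{equation}\label{e:hardy}
Gf(-x)\gtrsim\frac1x\int_0^xf .
\end{equation}
In each example below, $\beta$ denotes a power of $\{w\}$ for which the estimate in question holds.

\subsection{The Power $1/p$}
Let $w=\min(1+|x|,R)^j$, with $R>1$ and $j\in\mathbb N$. Then $[w]_{A_1}\le R^j$. Also $[w]_{RH_\infty}\le2^{j+2}$, because $w\ge2^{-j}\sup_Iw$ on the quarter of an interval $I$ furthest from $0$. So $\{w\}\lesssim_jR^j$. For $f=\1_{[0,1]}$, \eqref{e:hardy} gives $Gf\gtrsim1/R$ on $[-2R,-R]$. Thus
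\[
\|G\|_{L^p(w)\to L^{p,\infty}(w)}\gtrsim_jR^{j/p-1}.
\]
Letting $R\to\infty$ and then $j\to\infty$ gives $\beta\ge1/p$, for the weak and hence for the strong estimate.

\subsection{The Power $1/(p-1)$ when $p_0=1$}
We use Buckley's example \cite{Buc}. Let $w=|x|^{(p-1)(1-\epsilon)}$ and $f=x^{\epsilon-1}\1_{(0,1)}$. Then $[w]_{RH_\infty}\lesssim1$ and $\{w\}\lesssim\epsilon^{1-p}$. Since $\frac1x\int_0^xf=f(x)/\epsilon$ on $(0,1)$, applying \eqref{e:hardy} to truncations of $f$ gives $\|G\|_{L^p(w)}\gtrsim1/\epsilon$. So $\beta\ge1/(p-1)$ for the strong estimate.

\subsection{The Power $1/2$ when $q_0=\infty$}
Let $w=|x|^{\epsilon-1}$, so that $\{w\}\le[w]_{A_1}\lesssim1/\epsilon$, and let $f=\1_{[0,1]}$. For $x^2\le t\le\frac1{16}$ we have $\sqrt t\,(k_t(x)-k_t(x-1))\gtrsim1$. So for small $\epsilon$, $Gf\gtrsim\epsilon^{-1/2}$ on $[0,e^{-1/\epsilon}]$. This interval has $w$-measure $e^{-1}\|f\|_{L^p(w)}^p$. Hence $\beta\ge\frac12$, which is the value of $\beta_2$ for $q_0=\infty$.

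\subsection{Without the Cotlar Type Inequality}
Let $q_0<\infty$, and let $S$ be given by
\[
\cQ_t=t^{A_0}\1_{[-1,1]}\,e^{-tL},\qquad A_0=\frac1{2q_0}.
\]
The identity in Assumption \ref{a:S} holds with $\Theta_r^{(N)}=r^{A_0}\1_{[-1,1]}\Psi_r^{(N)}$. This family lies in $\cG(1,q_0)$, because $\Psi_r^{(N)}\in\cG(1,\infty)$ and $\av{r^{A_0}\1_{[-1,1]}}{q_0,B}\le1$ for balls of radius $\sqrt r$.

For small $\epsilon$, put $R=e^{1/\epsilon}$ and $f=x^{-1/q_0}\1_{[1,R]}$. Then $\cQ_tf\gtrsim1$ on $[-1,1]$ for $4\le t\le R^2$. Therefore
\[
Sf\gtrsim\epsilon^{-1/2}\ \text{ on }[-1,1],\qquad\text{while}\qquad\|f\|_{L^{q_0}}=\epsilon^{-1/q_0}.
\]
So $S$ is unbounded on $L^{q_0}$. By Section \ref{s:weights}, \eqref{e:main} must then fail for every $q_1>q_0$.

Finally let $p<q_0$ and $\zeta=1-p/q_0=1/(q_0/p)'$. Fix $1<\varrho<1/\zeta$ and put
\[
v=(1+|x|)^{-\varrho}+\epsilon(1+|x|)^{\epsilon-1},\qquad w=v^\zeta .
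\]
Then $w\simeq(1+|x|)^{-\varrho\zeta}+\epsilon^\zeta(1+|x|)^{(\epsilon-1)\zeta}$, so $[w]_{A_1}\lesssim1$ uniformly in $\epsilon$. Also $\cM v\lesssim(1+|x|)^{\epsilon-1}\le v/\epsilon$, so $[w]_{RH_{1/\zeta}}\le[v]_{A_1}^\zeta\lesssim\epsilon^{-\zeta}$. Thus $\{w\}\lesssim\epsilon^{-\zeta}$. On the other hand $w([-1,1])\gtrsim1$, and
\[
\|f\|_{L^p(w)}^p\lesssim\int_1^R\big(x^{-1-(\varrho-1)\zeta}+\epsilon^\zeta x^{-1+\epsilon\zeta}\big)\D x\lesssim\epsilon^{\zeta-1}=\epsilon^{-p/q_0}.
\]
Hence $\|S\|_{L^p(w)}\gtrsim\epsilon^{-(1/2-1/q_0)}$, which forces
\[
\beta\ge\frac1\zeta\Big(\frac12-\frac1{q_0}\Big)=\Big(\frac{q_0}p\Big)'\frac1{2q_0^*}.
\]
These four examples cover all the values of $\beta_1$ and $\beta_2$, so Theorem \ref{t:sharp} is proved. \qed

\begin{thebibliography}{ABES20}

\bibitem[Aus07]{Aus} P. Auscher, \emph{On necessary and sufficient conditions for $L^p$-estimates of Riesz transforms associated to elliptic operators on $\R^n$ and related estimates}, Mem. Amer. Math. Soc. 186 (2007).

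\bibitem[ABES20]{ABES} P. Auscher, S. Bortz, M. Egert and O. Saari, \emph{Non-local Gehring lemmas in spaces of homogeneous type and applications}, J. Geom. Anal. 30 (2020); arXiv:1707.02080.

\bibitem[AM06]{AM} P. Auscher and J. M. Martell, \emph{Weighted norm inequalities, off-diagonal estimates and elliptic operators. III}, J. Funct. Anal. 241 (2006).

\bibitem[BBR23]{BBR} J. Bailey, G. Brocchi and M. C. Reguera, \emph{Quadratic sparse domination and weighted estimates for non-integral square functions}, J. Geom. Anal. 33 (2023); arXiv:2007.15928.

\bibitem[Bec24]{Bec} S. Bechtel, \emph{$L^p$-estimates for the square root of elliptic systems with mixed boundary conditions II}, J. Differential Equations 379 (2024).

\bibitem[BFP16]{BFP} F. Bernicot, D. Frey and S. Petermichl, \emph{Sharp weighted norm estimates beyond Calder\'on--Zygmund theory}, Anal. PDE 9 (2016).

\bibitem[BK03]{BK} S. Blunck and P. C. Kunstmann, \emph{Calder\'on--Zygmund theory for non-integral operators and the $H^\infty$ functional calculus}, Rev. Mat. Iberoam. 19 (2003).

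\bibitem[Buc93]{Buc} S. M. Buckley, \emph{Estimates for operator norms on weighted spaces and reverse Jensen inequalities}, Trans. Amer. Math. Soc. 340 (1993).

\bibitem[CR80]{CR} R. R. Coifman and R. Rochberg, \emph{Another characterization of BMO}, Proc. Amer. Math. Soc. 79 (1980).

\bibitem[CP99]{CP} D. Cruz-Uribe and C. P\'erez, \emph{Sharp two-weight, weak-type norm inequalities for singular integral operators}, Math. Res. Lett. 6 (1999).

\bibitem[DLR16]{DLR} C. Domingo-Salazar, M. T. Lacey and G. Rey, \emph{Borderline weak-type estimates for singular integrals and square functions}, Bull. Lond. Math. Soc. 48 (2016).

\bibitem[DM99]{DM} X. T. Duong and A. McIntosh, \emph{Singular integral operators with non-smooth kernels on irregular domains}, Rev. Mat. Iberoam. 15 (1999).

\bibitem[Geh73]{Geh} F. W. Gehring, \emph{The $L^p$-integrability of the partial derivatives of a quasiconformal mapping}, Acta Math. 130 (1973).

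\bibitem[HK12]{HK} T. Hyt\"onen and A. Kairema, \emph{Systems of dyadic cubes in a doubling metric space}, Colloq. Math. 126 (2012).

\bibitem[Lac17]{Lac} M. T. Lacey, \emph{An elementary proof of the $A_2$ bound}, Israel J. Math. 217 (2017).

\bibitem[LS12]{LS} M. T. Lacey and J. Scurry, \emph{Weighted weak type estimates for square functions}, arXiv:1211.4219.

\bibitem[Ler11]{Ler11} A. K. Lerner, \emph{Sharp weighted norm inequalities for Littlewood--Paley operators and singular integrals}, Adv. Math. 226 (2011).

\bibitem[Ler16]{Ler16} A. K. Lerner, \emph{On pointwise estimates involving sparse operators}, New York J. Math. 22 (2016).

\bibitem[LLO22]{LLO} A. K. Lerner, E. Lorist and S. Ombrosi, \emph{Operator-free sparse domination}, Forum Math. Sigma 10 (2022).

\bibitem[Lor21]{Lor} E. Lorist, \emph{On pointwise $\ell^r$-sparse domination in a space of homogeneous type}, J. Geom. Anal. 31 (2021).

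\bibitem[McI86]{McI} A. McIntosh, \emph{Operators which have an $H_\infty$ functional calculus}, Proc. Centre Math. Anal. Austral. Nat. Univ. 14 (1986).

\bibitem[MRR25]{MRR} D. Mena, M. C. Reguera and L. Roncal, \emph{Weighted weak type estimates for non-integral square functions}, arXiv:2506.14897.

\bibitem[Neu83]{Neu} C. J. Neugebauer, \emph{Inserting $A_p$-weights}, Proc. Amer. Math. Soc. 87 (1983).

\bibitem[NS24]{NS} Z. Nieraeth and C. B. Stockdale, \emph{Endpoint weak-type bounds beyond Calder\'on--Zygmund theory}, arXiv:2409.08921.

\bibitem[Os\k{e}26]{Ose} A. Os\k{e}kowski, \emph{On the weighted weak-type constant for the dyadic square function}, arXiv:2609.14430.

\bibitem[P\'er95]{Per} C. P\'erez, \emph{On sufficient conditions for the boundedness of the Hardy--Littlewood maximal operator between weighted $L^p$-spaces with different weights}, Proc. London Math. Soc. 71 (1995).

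\bibitem[Ste70]{Ste} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\end{thebibliography}

\end{document}
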